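\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}

\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\HH}{\mathrm H}
\newcommand{\HdR}{\mathrm H^1_{\mathrm{dR}}}
\newcommand{\Go}{G_{\mathrm{ord}}}
\newcommand{\nil}{\mathrm{nil}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\ce}[1]{\lceil #1\rceil}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title{A converse to the Elkin--Pries theorem in characteristic $2$}
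\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Elkin and Pries proved that the $2$-torsion group schemes of hyperelliptic Jacobians in characteristic $2$ are the direct sums of $r$ ordinary blocks and $m\le r+1$ explicit local blocks $G_c$. We remove the hyperelliptic hypothesis from this classification. A direct sum of such blocks occurs for some smooth curve if and only if $m\le r+1$ or it is one of four exceptions, of genus $6$ and $7$. We also prove a converse. If one block is large in terms of $r+1-m$, then every smooth curve with this $2$-torsion is a double cover of an ordinary curve, and the blocks give its ramification. In particular, we determine when the $2$-torsion forces a curve to be hyperelliptic, provided that one block exceeds an absolute constant.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $2$. The Ekedahl--Oort type of a $k$-curve $Y$ is the isomorphism class of the $2$-torsion group scheme $J_Y[2]$ of its Jacobian. Two basic questions about a type are whether it occurs for a smooth curve and, if so, for which curves.

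Elkin and Pries \cite[Theorems 1.2 and 1.3]{EP} computed the type of every hyperelliptic $k$-curve. It is a direct sum of ordinary blocks and of one local block for each branch point. In this paper we start from an arbitrary direct sum of these blocks and consider all smooth curves. We answer the first question in every case, and the second when one of the blocks is large. The statements use the following notation.

\begin{notation}\label{Nsetup}
Let $\Go=\mathbb Z/2\oplus\mu_2$. For $c\ge1$, let $G_c$ be the symmetric $\mathrm{BT}_1$ group scheme with Ekedahl--Oort type $[0,1,1,2,2,\dots,\fl{c/2}]$, and let $G_0=0$. Fix integers $r,m\ge 0$ and $c_1\ge\dots\ge c_m\ge1$, and put
\[
G=\Go^{\,r}\oplus G_{c_1}\oplus\dots\oplus G_{c_m},\qquad \delta=r+1-m.
\]
A curve with $2$-torsion $G$ has $2$-rank $r$, genus $g=r+\sum c_i$ and $a$-number $a=\sum\ce{c_i/2}$.
\end{notation}

The theorem of Elkin and Pries states that a hyperelliptic curve with branch locus $B$ and ramification invariants $d_\alpha=2c_\alpha+1$ has $2$-torsion $\Go^{\#B-1}\oplus\bigoplus_{\alpha\in B}G_{c_\alpha}$. Thus $G$ occurs for a hyperelliptic curve exactly when $\delta\ge0$, and $\delta$ is then the number of branch points with $d_\alpha=1$.

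\begin{theorem}\label{Tclass}
There is a smooth $k$-curve $Y$ with $J_Y[2]\simeq G$ if and only if $m\le r+1$ or $G$ is one of
\[
G_2^3,\qquad G_2\oplus G_4,\qquad \Go\oplus G_1\oplus G_2^2,\qquad \Go\oplus G_2^3.
\]
\end{theorem}

\begin{theorem}\label{Tconverse}
Suppose that $\delta\ge0$ and $c_1\ge 70^4(\delta+1)^4$. For a smooth $k$-curve $Y$, the following are equivalent.
\begin{enumerate}
\item $J_Y[2]\simeq G$.
\item $Y$ is a separable double cover of an ordinary curve of some genus $h\le\delta/2$, with ramification invariants $2c_1+1,\dots,2c_m+1$ and $\delta-2h$ further invariants equal to $1$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{Chyp}
Let $C$ be a hyperelliptic $k$-curve having a ramification invariant greater than $10^9$. Then every smooth curve $Y$ with $J_Y[2]\simeq J_C[2]$ is hyperelliptic if and only if at most one ramification invariant of $C$ equals $1$. In that case $Y$ and $C$ have the same ramification invariants.
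\end{corollary}

By \cite{EP}, the hyperelliptic curves with given ramification invariants lie in one Ekedahl--Oort stratum of $\mathcal M_g$. Corollary \ref{Chyp} says when they fill the stratum. The hyperelliptic types of genus $g$ are indexed by the partitions of $g+1$, and the corollary applies to all but polynomially many of them.

The lower bound on $c_1$ in Theorem \ref{Tconverse} cannot be replaced by a lower bound on the genus; see Example \ref{Ebielliptic}. We do not expect our bound to be sharp, and we do not list the types with small blocks for which the converse fails. Theorem \ref{Tclass} has no such restriction.

The closest earlier result is due to Booher, Groen and Kramer-Miller \cite{BGK}, who extended the theorem of Elkin and Pries to double covers of ordinary curves. This is the implication (2)$\Rightarrow$(1) of Theorem \ref{Tconverse}; the corresponding formula for the $a$-number is Voloch's \cite{Voloch}. For a non-ordinary base, they showed that the ramification does not determine the type, and they gave bounds for it. In the other direction, Clifford's theorem shows that $a\le(g+1)/2$, with equality only for hyperelliptic curves; see St\"ohr and Voloch \cite{SV}. Dragutinovi\'c \cite{D1,D2} studied the strata in genus $4$. The exception $G_2^3$ is the type of the Hermitian quintic, computed by Pries and Weir \cite{PW}.

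The paper is organized as follows. Section \ref{Snot} fixes notation. Section \ref{Scover} describes the cohomology of a double cover of any curve, and shows that a curve with $g\le 3a-4$ is a double cover. The base need not be ordinary, and Section \ref{Sext} proves two inequalities which control its effect. Theorem \ref{Tconverse} is proved in Section \ref{SEO}. Section \ref{Sboundary} treats the cases $g=3a-3$ and $g=3a-2$ and completes the proof of Theorem \ref{Tclass}.

\section{Notation}\label{Snot}

Curves are smooth, projective and connected unless we say otherwise.

\subsection{Dieudonn\'e modules}

Let $\bE=k[F,V]$ be the Dieudonn\'e ring modulo $2$. A \emph{$\mathrm{BT}_1$ module} is a finite-dimensional $\bE$-module $M$ with $\ker F=VM$ and $\ker V=FM$. If two terms of a short exact sequence of $\bE$-modules are $\mathrm{BT}_1$ modules, then so is the third, and $\dim VM$ and $\dim FM$ are additive. We write $M^\nil$ for the largest summand on which $F$ and $V$ are nilpotent. We call $FM\cap VM$ the \emph{socle}; its dimension is the $a$-number. For the classification of these modules by Kraft and Oort, see \cite{Moonen,Oort}.

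Put $I_j=\bE/\bE(F^j+V^j)$. The modules of $G_1$, $G_2$ and $G_4$ are $I_1$, $I_2$ and $I_1\oplus I_3$ \cite[Section 5.2]{EP}. In general, the module $D(G_c)$ is characterized by having a complete flag $N_0\subset\dots\subset N_{2c}$ with
\begin{equation}\label{Eflag}
VN_i=N_{\fl{i/2}},\qquad F^{-1}N_i=N_{c+\ce{i/2}}.
\end{equation}

\subsection{The canonical filtration}

We index the canonical filtration of a $\mathrm{BT}_1$ module $M$ by the dyadic rationals $t\in[0,1]$:
\[
M_0=0,\qquad M_1=M,\qquad M_{t/2}=VM_t,\qquad M_{(1+t)/2}=F^{-1}M_t.
\]
The function $N_M(t)=\dim M_t$ is non-decreasing, so it defines a step function on $[0,1]$ away from finitely many points. Every subspace $W$ satisfies $\dim VW+\dim F^{-1}W=\dim W+\dim VM$. Summing over the $2^n$ words $w$ of length $n$ in $V$ and $F^{-1}$ gives
\begin{equation}\label{Esum}
\sum_w\dim w(W)=\dim W+(2^n-1)\dim VM.
\end{equation}
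In particular $\int_0^1N_M=\dim VM$. Equation \eqref{Esum} also holds with $F$ and $V$ interchanged.

For $j\ge1$, define the Fourier coefficient
\[
\Phi_j(M)=\dim M+2\pi j\int_0^1N_M(t)\sin(2\pi jt)\,dt.
\]
This is the sum of $\cos(2\pi jt)$ over the jumps $t$ of $N_M$, counted with multiplicity. It is additive in direct sums. The dual module has $N_{M^\vee}(t)=\dim M-N_M(1-t)$, so $\Phi_j(M^\vee)=\Phi_j(M)$. For $M=D(G_c)$ and $d=2c+1$, Equation \eqref{Eflag} gives
\begin{equation}\label{EGc}
N_M(t)=\fl{dt}\quad(t<1),\qquad
\Phi_j(M)=\begin{cases}d-1&\text{if }d\mid j,\\-1&\text{otherwise.}\end{cases}
\end{equation}

\subsection{The de Rham cohomology}

The Dieudonn\'e module of $J_Y[2]$ is $\HdR(Y)$ \cite{Oda}, which is self-dual under the cup product. We use its description in \cite[Section 2]{BGK}. A class is a pair $(\omega,(u_P)_{P\in Y})$, where $\omega$ is a rational $1$-form, the $u_P$ are principal parts of functions, almost all zero, and $\omega-du_P$ is regular at $P$. The pairs $(du,(u)_P)$ with $u\in k(Y)$ represent zero. One has
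\[
F(\omega,(u_P))=(0,(u_P^2)),\qquad V(\omega,(u_P))=(V\omega,0),
\]
where $V$ also denotes the Cartier operator on $1$-forms.

\subsection{The theta characteristic}

Fix a non-square $\xi\in k(Y)$. The divisor of $d\xi$ has the form $2\Theta$, with $\Theta=\Theta_Y$. We identify $\varphi\,d\xi$ with $\varphi$. Then $\HH^0(Y,\Omega^1)$ is the subspace $\HH^0(2\Theta)$ of $k(Y)$, and $V\varphi=(d\varphi/d\xi)^{1/2}$. Put
\[
S=\HH^0(\Theta),\qquad S^{[2]}=\{s^2\mid s\in S\}.
\]
The socle of $\HdR(Y)$ is the kernel of $V$ on $\HH^0(2\Theta)$, which is $S^{[2]}$. So $a=\dim S$, as in \cite{SV}.

A product of subspaces of $k(Y)$ means the span of the products of their elements. We call a subspace \emph{birational} if its ratios generate $k(Y)$.

\section{Results about double covers and the $a$-number}\label{Scover}

\subsection{The cohomology of a double cover}

Let $\pi:Y\to X$ be a separable double cover with branch locus $B\neq\emptyset$ and ramification invariants $d_\alpha=2c_\alpha+1$. Let $X$ have genus $h$, $2$-rank $r_X$ and $a$-number $a_X$. Put $l=h-r_X$ and $b=\#B$. By the Riemann--Hurwitz and Deuring--Shafarevich formulas, the genus $g$ and the $2$-rank $r$ of $Y$ satisfy
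\begin{equation}\label{EDS}
r+1=2r_X+b,\qquad g-r=2l+\sum_{\alpha\in B}c_\alpha .
\end{equation}
Let $H=\HdR(Y)^\nil$. When $l=0$, the next result is the theorem of \cite{EP} and \cite{BGK}.

\begin{proposition}\label{Pcover}
There are $\mathrm{BT}_1$ submodules $A\subset K\subset H$ such that
\[
A\simeq\HdR(X)^\nil,\qquad L:=K/A\simeq\bigoplus_{\alpha\in B}D(G_{c_\alpha}),\qquad H/A\simeq K^\vee.
\]
\end{proposition}

\begin{proof}
Near $\alpha$, write the cover as $y_\alpha^2-y_\alpha=f_\alpha$, where $f_\alpha$ has a pole of order $d_\alpha$. Define a space $Z$ in the same way as $\HdR(X)$, but allow $\omega-du_\alpha$ a pole of order at most $d_\alpha$ at each $\alpha\in B$. Then $\eta_\alpha=(\omega-du_\alpha)/df_\alpha$ vanishes at $\alpha$.

Map $Z$ to $\HdR(Y)$ by pulling back and replacing $u_\alpha$ by $u_\alpha+y_\alpha\eta_\alpha$. This is well defined: the form $\pi^*\omega-d(u_\alpha+y_\alpha\eta_\alpha)=y_\alpha\,d\eta_\alpha$ is regular above $\alpha$, because the different exponent is $d_\alpha+1$.

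The map is injective. Suppose that the image of a pair is $(du,(u))$ with $u\in k(Y)$. The trace of $u$ is regular everywhere and vanishes on $B$. So it is zero, and $u\in k(X)$. Above $\alpha$, the function $y_\alpha\eta_\alpha$ is zero or has odd valuation, whereas $u-u_\alpha$ is zero or has even valuation. Their difference is regular, so both are regular, and the pair is zero in $Z$.

The image is a submodule. Namely, $V$ sends $(\omega,(u_P))$ to $(V\omega,0)$. The operator $F$ sends it to the pair with form $0$ and principal parts $u_P^2$ for $P\notin B$ and $u_\alpha^2+f_\alpha\eta_\alpha^2$ for $\alpha\in B$. Thus, on the polar part $\eta_\alpha\,df_\alpha$, the operator $V$ is the Cartier operator and $F$ replaces $\eta_\alpha$ by $\eta_\alpha^2$.

Let $L_\alpha$ be the space of these polar parts modulo simple poles. Its filtration by pole order satisfies \eqref{Eflag}, so $L_\alpha\simeq D(G_{c_\alpha})$. By Riemann--Roch, $Z$ maps onto $\bigoplus L_\alpha$. The kernel contains $\HdR(X)$, and the quotient of the kernel by $\HdR(X)$ is a space of residues, on which $V$ is bijective. So $K=Z^\nil$ and $A=\HdR(X)^\nil$ have the first two properties.

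The trace map is adjoint to $\pi^*$ and kills $Z$, so $K\subset A^\perp$. By \eqref{EDS}, $\dim H/K=2l=\dim A$. Hence $K=A^\perp$ in $H$, which gives the third property.
\end{proof}

\subsection{Holomorphic $1$-forms}

Define divisors on $X$ by
\[
D_n=\sum_{\alpha\in B}(\fl{c_\alpha/2^n}+1)\alpha\quad(n\ge0),\qquad E_n=D_{n-1}-D_n\quad(n\ge1).
\]
Then $E_1=\sum\ce{c_\alpha/2}\alpha$ and $E_1\ge E_2\ge\cdots$.

\begin{lemma}\label{Lchains}
Let $n\ge1$ and suppose that $h^0(\Theta_X-E_j)=0$ for $1\le j<n$. Then
\[
\dim V^{n+1}K\ge l+\sum_{\alpha\in B}\fl{c_\alpha/2^n}-h^0(\Theta_X-E_n).
\]
If also $h^0(\Theta_X-E_n)=0$, then $VA\subset V^{n+1}K$.
\end{lemma}

\begin{proof}
Let $\Omega_j=\HH^0(X,\Omega^1(D_j))$. These forms lie in $Z$ and are holomorphic on $Y$, so $\Omega_0^\nil\subset VK$. The space $\Omega_j^\nil$ contains $VA$ and has dimension $l+\sum\fl{c_\alpha/2^j}$.

The kernel of $V:\Omega_{j-1}\to\Omega_j$ has dimension $h^0(\Theta_X+E_j)$. So the cokernel has dimension $h^0(\Theta_X+E_j)-\deg E_j=h^0(\Theta_X-E_j)$. Hence $V^n\Omega_0^\nil$ has codimension at most $h^0(\Theta_X-E_n)$ in $\Omega_n^\nil$.
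\end{proof}

\subsection{Curves with large $a$-number}

Now let $Y$ be any curve, with genus $g$ and $a$-number $a$. We use three facts which are valid in every characteristic.
\begin{itemize}
\item If the tangent lines of an integral non-degenerate projective curve have no common point, then its general hyperplane section is in linearly general position \cite[Lemma 1.1]{Rathmann}.
\item A set of at least $2n+3$ points in linearly general position in $\bP^n$ which imposes only $2n+1$ conditions on quadrics lies on a rational normal curve (Castelnuovo's lemma, \cite{EH2}).
\item A non-degenerate integral surface of degree $n$ in $\bP^{n+1}$ is a rational normal scroll, possibly a cone, or the Veronese surface \cite{EH1}.
\end{itemize}

\begin{lemma}\label{Lposition}
Let $S'\subset S$ be birational, of dimension $a'$ with $2a'-3>a$. Then a general hyperplane section of the image of $Y$ in $\bP^{a'-1}$ is in linearly general position, and $\dim S'^2\ge3a'-3$. If equality holds, the image lies on a rational normal surface scroll or on the Veronese surface.
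\end{lemma}

\begin{proof}
If the tangent lines had a common point, all ratios in some hyperplane $S''\subset S'$ would be squares. Then $S''^2\subset S^{[2]}$, although $\dim S''^2\ge2\dim S''-1>a$. This proves the first claim.

The rest is Castelnuovo's argument \cite[III.2]{ACGH}. By Clifford's theorem, the section $\Gamma$ cut out by a general $s\in S'$ has at least $2a'-1$ points. So it imposes at least $2a'-3$ conditions on $S'^2$, and the kernel of restriction to $\Gamma$ contains $sS'$. This gives the bound. In case of equality, $\Gamma$ lies on a rational normal curve, which is cut out by the quadrics through $\Gamma$. These quadrics lift to quadrics through the image of $Y$. The image therefore lies on a surface of degree $a'-2$.
\end{proof}

\begin{proposition}\label{Ptheta}
Suppose that $a\ge2$ and $g\le3a-2$. Then one of the following holds.
\begin{enumerate}
\item $S$ is birational, $a\ge3$, and $g\ge\dim S^2\ge3a-3$.
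\item There is a ramified separable double cover $Y\to X$ with $h^0(\Theta_X-E_1)=0$ and $a=\deg E_1$.
\item $g=3a-2$ and $S=z\gen{1,x,\dots,x^{a-1}}$ for some $x,z\in k(Y)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $k(X)$ be the field generated by the ratios of $S$, and let $\pi:Y\to X$ be the corresponding map. Then $S$ generates a line bundle $\mathcal N\subset\pi_*\cO(\Theta)$, and
\[
a-1\le\deg\mathcal N\le\frac{g-1}{\deg\pi}\le\frac{3(a-1)}{\deg\pi}.
\]
So $\deg\pi\le 3$, and degree $3$ gives (3). If $\deg\pi=1$, then $a\ge3$ because $g>0$. In that case (1) follows from Lemma \ref{Lposition} for $a\ge4$. It holds for $a=3$ because the image is not a conic.

Let $\deg\pi=2$. Since $\deg\mathcal N<2a-2$, Clifford's theorem shows that $\mathcal N$ is non-special. So $X$ has smaller genus than $Y$, and $\pi$ is separable. The sections of $\cO(\Theta)$ which lie in $k(X)$, for $\xi$ chosen in $k(X)$, form the subbundle $\mathcal N_0=\cO(\Theta_X+E_1)$ of $\pi_*\cO(\Theta)$. Since $\chi(\cO(\Theta))=0$, the quotient line bundle has Euler characteristic $-\deg E_1\le0$. But $\chi(\mathcal N)>0$, so $\mathcal N\subset\mathcal N_0$. Hence $\mathcal N_0$ is non-special and $S=\HH^0(\mathcal N_0)$. This gives $h^0(\Theta_X-E_1)=0$ and $\deg E_1=a>0$.
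\end{proof}

\section{Results on extensions of Dieudonn\'e modules}\label{Sext}

In this section, $0\to A\to M\to M'\to0$ is an exact sequence of $\mathrm{BT}_1$ modules with $\dim A=2l$ and $\dim VA=l$. We write $\overline W$ for the image in $M'$ of a subspace $W\subset M$. Note that $\overline{w(W)}\subset w(\overline W)$ for every word $w$ in $F^{\pm1}$ and $V^{\pm1}$.

\subsection{The first coefficient}

The auxiliary function $\psi$ in the next proof is an analogue of the sub-actions used to optimize $\cos2\pi t$ along orbits of the doubling map; compare \cite{Bousch}.

\begin{proposition}\label{Pfirst}
Suppose that $F$ is nilpotent on $A$ and that $VA\subset V^3M$. Let $a_0$ be the $a$-number of $A$. Then
\[
\Phi_1(M)-\Phi_1(M')\ge0.7\,(l-a_0)-0.495\,a_0 .
\]
\end{proposition}

\begin{proof}
Put $\theta(t)=(1+t)/2$ and
\[
P_t=M_t\cap A,\qquad p(t)=\dim P_t,\qquad q(t)=\dim M'_t/\overline{M_t}.
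\]
Then $N_M-N_{M'}=p-q$. Since $V$ commutes with taking images, $0\le q(t/2)\le q(t)$.

We first describe $p$. For $t\le1/2$ we have $P_t\subset VA$, with equality if $t\ge1/8$. Choose a basis $v_1,\dots,v_l$ of $VA$ adapted to the two flags $(P_t)_{t\le 1/2}$ and $(VA\cap F^jA)_j$. Put
\[
s_i=\inf\{t\mid v_i\in P_t\}\in[0,1/8],\qquad k_i=\max\{j\mid v_i\in F^jA\},\qquad z_i=\theta^{k_i}(s_i).
\]
Exactly $a_0$ of the $k_i$ are positive. The space $P_{\theta^j(t)}$ is the preimage of $P_t$ under $F^j:A\to A$. Its dimension is $\sum_i\min(j,k_i+1)+\dim(P_t\cap F^jA)$. So the jumps of $p$ are the $2l$ points $\theta^j(s_i)$ with $0\le j\le k_i$. By \eqref{Esum} with $n=1$, for almost all $t$,
\[
\sigma(t):=q(t/2)+q(\theta t)-q(t)=p(t/2)+p(\theta t)-p(t)-l=\#\{i\mid 2s_i<t\}-\#\{i\mid z_i<t\}.
\]

Next we bound the contribution of $q$. Let $\psi(t)=\sin2\pi t+\frac12\sin\pi t+\frac12$. On $[0,1]$, both $\psi(t/2)$ and $\psi(\theta t)$ are at most $\sin\pi t+1=2(\psi(t)-\sin2\pi t)$. Therefore
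\begin{align*}
\int_0^1q\psi&=\frac12\int_0^1\Bigl(q(t/2)\psi(t/2)+\bigl(q(t)-q(t/2)\bigr)\psi(\theta t)+\sigma(t)\psi(\theta t)\Bigr)dt\\
&\le\int_0^1q(t)\bigl(\psi(t)-\sin2\pi t\bigr)dt+\frac12\int_0^1\sigma(t)\psi(\theta t)\,dt .
\end{align*}
The function $\Psi(t)=\cos\pi t+\sin(\pi t/2)+\pi t/2$ has derivative $\pi\psi(\theta t)$. So
\[
2\pi\int_0^1q(t)\sin2\pi t\,dt\le\sum_i\bigl(\Psi(z_i)-\Psi(2s_i)\bigr).
\]
It follows that $\Phi_1(M)-\Phi_1(M')\ge\sum_i\gamma_i$, where
\[
\gamma_i=\sum_{j=0}^{k_i}\cos\bigl(2\pi\theta^j(s_i)\bigr)+\Psi(2s_i)-\Psi(z_i).
\]

It remains to estimate $\gamma_i$. The function $\Psi'(t)/\pi=-\sin\pi t+\frac12\cos(\pi t/2)+\frac12$ is positive on $[0,1/4]$ and at most $1/2$ on $[3/4,1]$. It is negative on $[1/2,3/4]$, because it is convex there and negative at both ends.

If $k_i=0$, then $\gamma_i\ge\cos2\pi s_i>0.7$. Suppose that $k_i\ge1$ and write $s=s_i$, $z=z_i$. The terms $j=0,1$ and $\Psi(2s)$ add up to
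\[
2\cos2\pi s-\cos\pi s+\sin\pi s+\pi s.
\]
This is concave on $[0,1/8]$, with end values $1$ and $1.26\ldots$, so it is at least $1$. The terms with $j\ge2$ are non-negative. If $k_i=1$, then $z\in[1/2,3/4]$ and $\Psi(z)\le\Psi(1/2)$. If $k_i\ge2$, then $z\ge3/4$ and
\[
\Psi(z)\le\Psi(1/2)+\tfrac\pi2(z-\tfrac34)\le\Psi(1/2)+\cos2\pi z.
\]
In both cases $\gamma_i\ge1-\Psi(1/2)=1-\sqrt2/2-\pi/4>-0.495$.
\end{proof}

\subsection{The higher coefficients}

\begin{proposition}\label{Phigher}
For every $j\ge1$, one has $|\Phi_j(M)-\Phi_j(M')|\le6\,l\sqrt{\pi j}$.
\end{proposition}

\begin{proof}
Let $\rho=2l+N_{M'}-N_M$. Then $\int_0^1\rho=l$ and
\[
\Phi_j(M)-\Phi_j(M')=2l-2\pi j\int_0^1\rho(t)\sin(2\pi jt)\,dt.
\]
We approximate $\rho$ by a function of small variation.

Fix $n\ge0$. The words $w$ of length $n$ in $V,F^{-1}$ correspond to the integers $0\le i<2^n$, in such a way that $w(M_t)=M_{(i+t)/2^n}$. Let $W_t\supset M_t$ be the preimage of $M'_t$ in $M$, and put
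\[
\rho_w(t)=2l+\dim w(M'_t)-\dim w(W_t).
\]
Then $0\le\rho_w(t)\le\rho((i+t)/2^n)$. By \eqref{Esum}, $\sum_w\rho_w(t)=(2^n-1)l$ for every $t$. So the $\rho_w$ patch together to a function on $[0,1]$ at $L^1$-distance $2^{-n}l$ from $\rho$.

Let $w^*$ be the reversed word, with $V$ replaced by $V^{-1}$ and $F^{-1}$ by $F$. On any $\mathrm{BT}_1$ module $N$, the word $w$ is a semilinear relation with domain $w^*(N)$ and kernel $w^*(0)$. Hence, for $W\subset N$,
\[
\dim w(W)=\dim w(0)+\dim(W\cap w^*(N))-\dim(W\cap w^*(0)).
\]
It follows that, up to a constant, $\rho_w$ is the difference of the two non-decreasing functions
\[
t\mapsto\dim\bigl(M'_t\cap w^*(\overline U)\bigr)-\dim\bigl(M'_t\cap\overline{w^*(U)}\bigr),\qquad U=M,\ U=0.
\]
Each has variation at most $2l+\dim w^*(\overline U)-\dim w^*(U)$. By \eqref{Esum} for $F,V^{-1}$, the sum of these bounds over $w$ is $(2^n-1)l$ for $U=M$ and $(2^n+1)l$ for $U=0$. So the variations of the $\rho_w$ add up to at most $2^{n+1}l$.

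Integrate by parts on each of the $2^n$ intervals. The boundary values add up to $2(2^n-1)l$, so
\[
|\Phi_j(M)-\Phi_j(M')|\le2l+2(2^n-1)l+2^{n+1}l+2\pi j\,2^{-n}l=(2^{n+2}+2\pi j\,2^{-n})\,l .
\]
Now choose $n$ so that $2^n$ is within a factor $\sqrt2$ of $\sqrt{\pi j/2}$.
\end{proof}

\section{Results on the Ekedahl--Oort type}\label{SEO}

Recall Notation \ref{Nsetup}. We have
\begin{equation}\label{Eweight}
3a-g=m-r+\sum_{i=1}^m\tau(c_i),\qquad\text{where }\tau(c)=3\ce{c/2}-c-1\ge c/2-1.
\end{equation}
Here $\tau(2)=0$, $\tau(1)=\tau(4)=1$, and $\tau(c)\ge2$ for every other $c\ge1$.

\subsection{The number of blocks}

\begin{proposition}\label{Pblocks}
Suppose that $J_Y[2]\simeq G$ and that $Y\to X$ is as in Proposition \ref{Ptheta}(2). Then $\delta\ge0$. Moreover, $c_1\le4(\delta+1)$ or $h\le5(\delta+1)$.
\end{proposition}

\begin{proof}
Let $a'=h^0(\Theta_X-E_2)$. Suppose first that $a'>0$, so that $a'+\deg E_2\le h$. Lemma \ref{Lchains} and \eqref{EGc} give
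\[
\sum_i\fl{c_i/4}=\dim V^3H\ge l+\sum_\alpha\fl{c_\alpha/4}-a'.
\]
Also $\sum_i\ce{c_i/2}=a=\sum_\alpha\ce{c_\alpha/2}\le b+\deg E_2+\sum_\alpha\fl{c_\alpha/4}$. Subtracting and using \eqref{EDS},
\[
\sum_{i=1}^m\bigl(\ce{c_i/2}-\fl{c_i/4}\bigr)\le b+h-l\le r+1 .
\]
The $i$th term is at least $\max(1,c_i/4)$. So $\delta\ge0$ and $c_1\le4(\delta+1)$.

Now suppose that $a'=0$. Then $VA\subset V^3K\subset V^3H$ by Lemma \ref{Lchains}. Apply Proposition \ref{Pfirst} to $A\subset K$ and to $A\subset H$. Since $\Phi_1(H/A)=\Phi_1(K)$, we get
\[
\Phi_1(H)-\Phi_1(L)\ge1.4\,u-0.99\,a_X,\qquad u=l-a_X\ge 0.
\]
By \eqref{EGc}, the left side is at most $b-m=\delta-2r_X$. Clifford's inequality $2a_X\le h+1$ reads $a_X\le u+r_X+1$. Thus $\delta\ge0.4(u+r_X)-0.99$. This gives $\delta\ge0$ and $h\le2(u+r_X)+1\le5(\delta+1)$.
\end{proof}

\subsection{The converse}

\begin{proof}[Proof of Theorem \ref{Tconverse}]
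Proposition \ref{Pcover} and \eqref{EDS} show that (2) implies (1).

Assume (1). By \eqref{Eweight}, $3a-g\ge c_1/2-\delta\ge4$. So there is a cover $Y\to X$ as in Proposition \ref{Ptheta}(2), and $h\le5(\delta+1)$ by Proposition \ref{Pblocks}. For odd $d\ge3$, put
\[
\Delta_d=\#\{i\mid 2c_i+1=d\}-\#\{\alpha\mid d_\alpha=d\}.
\]
By \eqref{EGc} and M\"obius inversion,
\[
d\,\Delta_d=\sum_{j\mid d}\mu(d/j)\bigl(\Phi_j(H)-\Phi_j(L)\bigr).
\]
Applying Proposition \ref{Phigher} to $A\subset K$ and to $A\subset H$ gives
\[
d\,|\Delta_d|\le12\,l\sqrt{\pi d}\prod_{p\mid d}(1+p^{-1/2})\le32\,l\,d^{2/3}.
\]
For the last step, note that $(1+p^{-1/2})p^{-1/6}$ is less than $1$ for primes $p\ge7$, and that its values at $3$ and $5$ have product less than $3/2$. Therefore
\begin{equation}\label{EDelta}
\Delta_d=0\quad\text{for all }d>(32\,l)^3 .
\end{equation}

Suppose that $l\ge1$, and choose $n$ with $2^n\le(32\,l)^3<2^{n+1}$. Since $70^4>2^{15}5^4$, we have $c_1\ge(32\,l)^3h$. By \eqref{EDelta}, $c_1$ is one of the $c_\alpha$. So $\deg E_j\ge\fl{c_1/2^n}\ge h$, and $h^0(\Theta_X-E_j)=0$, for all $j\le n$. Lemma \ref{Lchains} and \eqref{EGc} now give
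\[
l\le\dim V^{n+1}H-\sum_\alpha\fl{c_\alpha/2^n}=\sum_d\Delta_d\fl{d/2^{n+1}}=0,
\]
a contradiction. So $l=0$, that is, $X$ is ordinary. Then every $\Delta_d$ vanishes by \eqref{EDelta}. By \eqref{EDS}, the number of branch points with $d_\alpha=1$ is $b-m=\delta-2h$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Chyp}]
If $\delta\le1$, Theorem \ref{Tconverse} applies and gives $h=0$. Let $\delta\ge2$. On an ordinary elliptic curve, choose a function $f$ with poles of orders $2c_1+1,\dots,2c_m+1$ and $\delta-2$ simple poles. The cover $y^2-y=f$ has $2$-torsion $J_C[2]$ by Proposition \ref{Pcover} and \eqref{EDS}. It is not hyperelliptic, by the Castelnuovo--Severi inequality.
\end{proof}

\begin{example}\label{Ebielliptic}
For every odd $b\ge3$, the hyperelliptic type $\Go^{\,b-1}\oplus G_4\oplus G_1^{b-2}$, which has $\delta=1$, also occurs for a non-hyperelliptic curve.
\end{example}

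\begin{proof}
Let $Y_0$ be a double cover of the supersingular elliptic curve $X_0$ with one branch point, of invariant $3$. It has genus $3$ and $2$-rank $0$. The direct image of its theta characteristic is an extension of line bundles of degrees $1$ and $-1$, so its $a$-number is $1$. Thus $\HdR(Y_0)\simeq I_3$.

Let $Y\to X$ be the pullback along an isogeny $X\to X_0$ of degree $b$. The kernel of the isogeny has odd order and acts trivially on $A$ and on $H/K$. So the complements of the invariants in $H$ and in $L\simeq I_1^b$ are isomorphic. Hence $H\simeq I_3\oplus I_1^{b-1}$, as required. The curve $Y$ is bielliptic of genus $2b+1\ge7$, so it is not hyperelliptic.
\end{proof}

\section{Results on the boundary cases}\label{Sboundary}

\subsection{Reduction to a trilinear form}

Suppose that $J_Y[2]\simeq G$ and $m\ge r+2$. Then $a\ge2$, and $g\le3a-2$ by \eqref{Eweight}. Proposition \ref{Pblocks} rules out case (2) of Proposition \ref{Ptheta}, so $g\ge3a-3$. By \eqref{Eweight},
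\begin{equation}\label{Efamilies}
G=\Go^{\,r}\oplus G_2^{r+1}\oplus G',\qquad
\begin{cases}G'=G_2&\text{if }g=3a-2,\\ G'\in\{G_1,\ G_2^2,\ G_4\}&\text{if }g=3a-3.\end{cases}
\end{equation}
The members of these families with $a=3$ are the four exceptions in Theorem \ref{Tclass}. We will show that no other member occurs.

\begin{lemma}\label{Lform}
There are linear forms $e$ on $\HH^0(3\Theta)$ and $\lambda$ on $S$ with the following properties.
\begin{enumerate}
\item The pairing $(s,\omega)\mapsto e(s\omega)$ on $S\times\HH^0(2\Theta)$ has left kernel $0$. Its right kernel is $\cR=V\HH^0(2\Theta)$, which has dimension $g-a$.
\item One has $e(ss'^2)=\lambda(s)\lambda(s')^2$ for $s,s'\in S$. If $g=3a-2$, then $\lambda=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $s\mapsto s^2d\xi$ identifies $\cO(\Theta)$ with the sheaf of exact forms. This gives an extension $0\to\cO\to F_*\cO\to\cO(\Theta)\to0$. Let $e\in\HH^1(-\Theta)=\HH^0(3\Theta)^*$ be its class. The connecting map $s\mapsto se$ identifies $S$ with the kernel of $F$ on $\HH^1(\cO)$, which is the annihilator of $\cR$. This proves (1).

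The injection $F:\HH^1(\cO)\to\HdR(Y)$ sends $se$ to $s^2d\xi$. So the left and right kernels of $e(ss'^2)$ correspond to the intersections of the socle with $F^2\HdR(Y)$ and $V^2\HdR(Y)$. For the group schemes \eqref{Efamilies}, these intersections coincide. Their codimension in the socle is the multiplicity of $I_1$, which is at most $1$, and is $0$ if $g=3a-2$. This proves (2).
\end{proof}

In case (3) of Proposition \ref{Ptheta}, $\lambda=0$ and $S^3=S\cdot S^{[2]}$. So $S^2\subset\cR$, which is impossible because $2a-1>g-a$. Hence $S$ is birational and $a\ge3$. From now until Section \ref{Sexceptions}, we assume that $a\ge4$ and derive a contradiction.

Let $\rad=\{s\in S\mid e(sS^2)=0\}$. By Lemma \ref{Lform},
\begin{equation}\label{Erad}
\dim\rad\le g-\dim S^2\le1,\qquad\text{and}\qquad\rad=0\ \text{ if }\lambda\ne0.
\end{equation}

We will use pencils in the following way. Let $x\in k(Y)$ be non-constant, and let $S'=\HH^0(\Theta-D)$ with $D\ge0$. Splitting the bundle $x_*\cO(\Theta-D)$ on $\bP^1$ gives
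\begin{equation}\label{Esplit}
S'=S_1\oplus\dots\oplus S_\kappa,\qquad S_i=z_i\gen{1,x,\dots,x^{n_i}},\qquad n_1\ge\dots\ge n_\kappa\ge0,
\end{equation}
where the $z_i$ are independent over $k(x)$. The subspace $S'_x=\{s\in S'\mid xs\in S'\}$ has codimension $\kappa$. If $x$ is a square, replacing it by its square root does not increase $\kappa$. The bundle $x_*\cO(\Theta)$ is isomorphic to its dual twisted by $\cO(-2)$, so
\begin{equation}\label{Edeg}
\deg x\ge2\kappa .
\end{equation}
Finally, if $x$ is not a square and $y,z_1\in k(Y)^\times$, the Leibniz rule gives
\begin{equation}\label{EPQU}
U^2=xP^2+yQ^2,\qquad\text{where }Q=V(xz_1^2)\ne0,\quad P=V(yz_1^2),\quad U=V(xyz_1^2).
\end{equation}

\subsection{Surfaces of minimal degree}

\begin{proposition}\label{Pminimal}
The case $\dim S^2=3a-3$ does not occur.
\end{proposition}

\begin{proof}
By Lemma \ref{Lposition}, the image of $Y$ lies on a surface $\Sigma$ of one of three kinds.

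\emph{The Veronese surface.} Here $S$ is the space of ternary quadratic forms, and the elements $ss'^2$ span the sextic forms. So $\lambda\ne0$ and $\rad=0$ by \eqref{Erad}. Linear forms $u,v,w$ satisfy $\lambda(v^2)\lambda(uw)^2=\lambda(u^2)\lambda(vw)^2$.

There is $u\neq0$ with $\lambda(uw)=0$ for all $w$. Indeed, if some $\lambda(v^2)\ne0$, take any $u$ with $\lambda(u^2)=0$. Otherwise $\lambda(uw)$ is an alternating form in dimension $3$, so it is degenerate. Every quartic monomial is divisible by the square of a variable. Hence $u^2\in\rad$, a contradiction.

\emph{A smooth scroll.} Here $S=S_1\oplus S_2$ as in \eqref{Esplit}, with $n_2\ge1$. The cubic forms on $\Sigma$ are again spanned by the $ss'^2$. So $\lambda\ne0$ and $\rad=0$. Also, $\lambda$ vanishes on neither $S_i$, since that $S_i$ would lie in $\rad$.

If the forms $\lambda(s')$ and $\lambda(xs')$ on $S_x$ are dependent, then $\lambda$ is a point of $\Sigma$. Then $e(ss's'')=\lambda(s)\lambda(s')\lambda(s'')$ and $\rad\ne0$. So they are independent. If $s,x^2s\in S$, then $\lambda(x^2s)\lambda(s')^2=\lambda(s)\lambda(xs')^2$ for all $s'\in S_x$, and hence $\lambda(s)=\lambda(x^2s)=0$.

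If $n_1\ge3$, this gives $\lambda(S_1)=0$. If $n_1=2$, then $\lambda(xz_1)\neq0$, and we can arrange that $\lambda(S_2)=0$ by adding to $z_2$ an element of $z_1\gen{1,\dots,x^{n_1-n_2}}$. So $n_1=n_2=1$. Choose $z_1,z_2$ with $\lambda(z_1)=\lambda(xz_2)=1$ and $\lambda(xz_1)=\lambda(z_2)=0$. Then $e(x^iz_1^{3-j}z_2^j)$ is $1$ if $i=j$ and $0$ otherwise. So $z_1+xz_2\in\rad$, a contradiction.

\emph{A cone.} Here $S=S_1\oplus kz$ with $n_1=a-2$; write $z=yz_1$, so that $k(Y)=k(x,y)$. The function $x$ is not a square, since otherwise $\dim S\ge 2a-3>a$. We have $(a-2)\deg x\le g-1$. By \eqref{Edeg}, $\deg x=4$, and either $a=4$, or $a=5$ and $g=13$.

Let $a=5$. Then $\lambda=0$, so $e$ kills $S_1^3$ and $z^2S$. The alternating form $e(zss')$ on the $4$-dimensional space $S_1$ is non-degenerate, by \eqref{Erad}. So $\cR\cap S^2\subset S_1^2+kz^2$. Hence the image $\overline\cR$ of $\cR$ in $k(Y)/k(x)z_1^2$ has dimension at most $2$ over $k$.

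On the other hand, $\cO(\Theta)=x^*\cO(3)$ by degrees, so $x_*\Omega^1=\cO(6)\oplus\cO(3)\oplus\cO(1)\oplus\cO(-2)$. The holomorphic forms therefore span a space of dimension $6$ over $k(x^2)$. This space has trace zero, so it does not contain the $4$-dimensional space of all exact forms. So $\cR$ spans at least $3$ dimensions over $k(x)$.

Thus $\overline\cR$ has a $k$-basis which is independent over $k(x)$, and $\overline\cR\cap x\overline\cR=0$. The functions $P,Q,U$ of \eqref{EPQU} and their products with $x$ lie in $\cR$. So $P,Q,U\in k(x)z_1^2$, and \eqref{EPQU} gives $y\in k(x)$, a contradiction.

Let $a=4$, and put $\lambda_i=\lambda(x^iz_1)$. As for smooth scrolls, $\lambda_2\lambda_0^2=\lambda_0\lambda_1^2$ and $\lambda_2\lambda_1^2=\lambda_0\lambda_2^2$. So $\lambda_0=\lambda_2=0$ or $\lambda_1^2=\lambda_0\lambda_2$. After a change of coordinates, one of the following holds:
\[
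\text{(i) }\lambda(S_1)=0;\qquad\text{(ii) }(\lambda_i)=(1,0,0),\ \lambda(z)=0;\qquad\text{(iii) }(\lambda_i)=(0,1,0),\ \lambda(z)=0.
\]
In each case $e(z^2S_1)=0$, and $b_j=e(x^jz_1^2z)$ vanishes for even $j$. If $b_1=b_3=0$, then $\rad$ contains $S_1$ in case (i) and $z$ in the other cases, contrary to \eqref{Erad}. So $s_0=(b_3+b_1x^2)z_1$ is non-zero. It satisfies $e(s_0zS)=0$.

In case (iii), $s_0+z\in\rad$, a contradiction. In case (i), $s_0\in\rad$, so $\lambda=0$ and $g=10$. In case (ii), $g=9$, and $b_3\ne0$ because $s_0\notin\rad$. In cases (i) and (ii) we may therefore change $x$ so that $b_1=0$. The annihilator of $S$ in $S^2$ is then
\[
z_1^2\gen{1,x,x^2,x^4,y,y^2}\ \text{ in case (i)},\qquad z_1^2\gen{x,x^2,x^4,y,y^2}\ \text{ in case (ii)}.
\]
It has dimension $g-a$, so it equals $\cR$. Since $Q,xQ,P,xP\in\cR$, these four functions lie in $z_1^2\gen{1,x,x^2}$. But they are the images under $V$ of four elements which are independent modulo $S^{[2]}$. This is a contradiction.
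\end{proof}

\subsection{The remaining case}

Now $\dim S^2=g=3a-2$. So $\lambda=0$, and $e$ defines an alternating trilinear form on $S$ with $\rad=0$. Call an alternating trilinear form \emph{divisible} if it vanishes on a hyperplane. In dimension at most $5$, every such form is divisible.

\begin{lemma}\label{Lsix}
Let $a\ge6$, and let $S'\subset S$ be the subspace vanishing at $a-6$ general points. Then $e|_{S'}$ is divisible.
\end{lemma}

\begin{proof}
Call the points $P_4,\dots,P_{a-3}$. Add general points $P_1,P_2,P_3$, and let $D=\sum P_i$. Let $t=(t_1,t_2,t_3)$ be a basis of $T=\HH^0(\Theta-D)$. The system $S$ has no base points, because $S^2=\HH^0(2\Theta)$. By general position, $|\Theta-D|$ has no base points and $S'$ is birational.

We first find a pencil, using the Grassmannian argument of Paranjape and Ramanan \cite{PR}. Let $\mathcal V$ be the space of triples $v$ of elements of $S$ with $\sum v_it_i=0$. Since $h^0(2\Theta-D)=2a+1$, we have $\dim\mathcal V\ge a-1$. For $v,v'\in\mathcal V$, the cross product has the form $v\times v'=\phi(v,v')\,t$ with $\phi(v,v')\in\HH^0(\Theta+D)$. By Riemann--Roch, $\HH^0(\Theta+D)=S$. So $v\times v'$ vanishes at each $P_i$, which means that evaluation of $\mathcal V$ at $P_i$ has rank at most $1$.

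The triples in $\mathcal V$ with entries in $S'$ therefore form a space of dimension at least $5$. In particular
\begin{equation}\label{E13}
\dim TS'\le13.
\end{equation}
Choose a $5$-dimensional subspace $\mathcal V'$ of these triples which contains $t\times k^3$. On $\mathcal V'$, the map $\phi$ takes values in $S'$, since $v\times v'$ vanishes twice at $P_i$ for $i\ge4$. The Grassmannian of planes in $\mathcal V'$ has dimension $6=\dim S'$. So $\phi(v,v')=0$ for some independent $v,v'\in\mathcal V'$.

Let $W_1=\{u\in k(Y)\mid uv\in\mathcal V'\}$ and $W_2=\phi(v,\mathcal V')$. Then $W_1W_2\subset S'$ and $\dim W_1+\dim W_2=5$. We have $\dim W_1\ge2$. Also $\dim W_1\le3$, because $k(Y)v$ meets $t\times k^3$ in at most a line. So one of $W_1,W_2$ is a pencil and the other has dimension $3$. This gives a non-square $x$ for which $\kappa\le3$ in \eqref{Esplit}.

If $n_j\ge1$, then $S_i^2S_j=S_i^{[2]}S_j$ is killed by $e$. This proves the lemma unless $\kappa=3$ and $(n_1,n_2,n_3)$ is $(1,1,1)$ or $(3,0,0)$.

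In these two cases, keep $x$ fixed and choose new general points $P_1,P_2,P_3$. Consider the $2\times3$ matrix with columns $(s,xs)$, for $s$ in a basis of $S'_x$. Its three minors vanish in $S'^2$. In $\mathrm{Sym}^2(S'/T)$, they span the conics through the three points. So $\dim S'^2\le13+6-3=16$ by \eqref{E13}.

The expressions $\sum_{i\le j}q_{ij}(x)z_iz_j$ with $\deg q_{ij}\le n_i+n_j$ form a space of dimension $18$, so two independent ones vanish on $Y$. As conics over $k(x)$, they are irreducible. They are also proportional, since otherwise $\deg x\le4$ by B\'ezout's theorem, contrary to \eqref{Edeg}. So there is a non-trivial relation
\[
\sum_{i\le j}q_{ij}(x)z_iz_j=0,\qquad\deg q_{ij}\le n_i+n_j-1 .
\]
For $(3,0,0)$, this conic is divisible by $z_1$, which is impossible. For $(1,1,1)$, some mixed coefficient, say $q_{12}$, is non-zero, because $x$ is not a square. Multiplying the relation by $z_3\gen{1,x,x^2}$ shows that $e$ kills $q_{12}z_1z_2z_3\gen{1,x,x^2}$. Hence $e(q_{12}z_1S'^2)=0$. So $e|_{S'}$ comes from a $5$-dimensional quotient and is divisible.
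\end{proof}

\begin{lemma}\label{Ldivisible}
Let $W$ be a vector space of dimension at least $7$, and let $C\subset\bP(W^*)$ be an irreducible non-degenerate curve. Suppose that $\epsilon\in\bigwedge^3W^*$ is divisible on $\ker\nu$ for general $\nu\in C$. Then $\epsilon$ is divisible.
\end{lemma}

\begin{proof}
Suppose not. Then $\epsilon$ has zero radical, since a general $\ker\nu$ is complementary to any given line. For general $\nu$, there is a $2$-dimensional subspace $\ell_\nu\subset W^*$ containing $\nu$ such that $\epsilon$ lies in the ideal generated by $\ell_\nu$.

If the $\ell_\nu$ meet pairwise, they contain a common vector $\mu\neq 0$, because they span $W^*$. Then $\epsilon\wedge\mu\wedge\nu=0$ for all $\nu$, so $\epsilon\wedge\mu=0$ and $\epsilon$ is divisible. Hence two of them, $\ell_1$ and $\ell_2$, span a $4$-dimensional space $N$, and $\epsilon\in\ell_1\wedge\ell_2\wedge W^*$. Contraction with $\epsilon$ is an injection $\beta:N^\perp\to\ell_1\otimes\ell_2$.

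Take a general $\nu\notin N$. If $\ell_\nu\cap N=0$, then $\epsilon\in\ell_1\wedge\ell_2\wedge\ell_\nu$ has a non-zero radical. So $\ell_\nu=\gen{\nu,\mu}$ with $\mu\in N$. For $s\in N^\perp\cap\ker\nu$, the form $\beta(s)$ is then divisible by $\mu$. So it has rank at most $1$ as a $2\times2$ matrix. This holds on infinitely many hyperplanes of $N^\perp$, so the determinant vanishes on $\beta(N^\perp)$. That is impossible, since $\dim N^\perp\ge3$.
\end{proof}

\begin{proposition}\label{Plast}
The case $\dim S^2=3a-2$ does not occur.
\end{proposition}

\begin{proof}
By Lemma \ref{Lsix} and repeated use of Lemma \ref{Ldivisible}, $e$ vanishes on a hyperplane $S_0\subset S$; for $a\le5$ this is automatic. Choose $z\in S\setminus S_0$. The alternating form $e(zss')$ on $S_0$ is non-degenerate because $\rad=0$. So $a$ is odd, $a\ge5$, and
\[
S^2=(S_0^2+kz^2)\oplus zS_0,\qquad\cR\subset S_0^2+kz^2,\qquad\dim(S_0^2+kz^2)=2a-1 .
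\]

We claim that $S_0$ is birational. Let $W=\{s\in S_0\mid V(zs)\in S_0^2\}$. If $z^2\in S_0^2$, then $\dim W=a-1$, and the kernel of $V$ on $S_0^2$ has dimension $a$. Otherwise $\dim W\ge a-2$, and this kernel has dimension $a-1$. Since $\dim W^2\ge2\dim W-1$, in both cases $V(W^2)\ne0$.

The condition $V(ss')=0$ says that $s'/s$ is a square. It is therefore an equivalence relation on $W\setminus\{0\}$. There are at least two classes, and each is a subspace with $0$ removed. As $\dim W\ge3$, they are not all hyperplanes. So $\dim V(s_1W)\ge2$ for some $s_1\in W$, and there is $s_2\in W$ with $0\ne V(s_1s_2)\in S_0^2$. The Leibniz rule gives
\[
z\,V(s_1s_2)^2=s_1V(zs_2)^2+s_2V(zs_1)^2 .
\]
Hence $z/s_1$ lies in the field generated by the ratios of $S_0$, which proves the claim.

If $a\ge7$, Lemma \ref{Lposition} gives $3a-6\le\dim S_0^2\le2a-1$, which is false. So $a=5$, and $S_0$ maps $Y$ birationally to a curve on a quadric in $\bP^3$. The quadric is unique because $g>1$. So $\dim S_0^2=9$ and $\cR\subset S_0^2$.

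Write $S_0=z_1\gen{1,x,y,xy}$ or $S_0=z_1\gen{1,x,x^2,y}$. We may take $x$ to be a non-square. In the first case, exchange $x$ and $y$ if necessary. In the second, a square root $x'$ of $x$ would give $S=z_1\gen{1,x',\dots,x'^4}$, which is not birational. Since $P,Q,U\in S_0^2$, Equation \eqref{EPQU} is a non-trivial equation of degree at most $5$ for $y$ over $k(x)$. By \eqref{Edeg}, $\kappa\le2$ for $S$. But then $\dim S^2\le3a-3$, a contradiction.
\end{proof}

\subsection{The four exceptions}\label{Sexceptions}

\begin{lemma}\label{Lbalanced}
Let $M=M^\nil$ be a self-dual $\mathrm{BT}_1$ module. If the filtrations $(F^jM)$ and $(V^jM)$ agree on the socle, then $M$ is a direct sum of modules $I_j$.
\end{lemma}

\begin{proof}
By Kraft's classification, $M$ has generators $v_i$ and relations $F^{p_i}v_i=V^{q_i}v_{\sigma(i)}$, for a permutation $\sigma$. The elements $F^{p_i}v_i$ form a basis of the socle adapted to both filtrations. So $p_i=q_i$. The same argument for the dual gives $p_{\sigma(i)}=q_i$. The exponents on each cycle of $\sigma$ thus have a common value $j$, and the cycle contributes a power of $I_j$.
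\end{proof}

\begin{proposition}\label{Pexist}
Each of the four exceptions in Theorem \ref{Tclass} occurs for a smooth curve.
\end{proposition}

\begin{proof}
Let $q_1,q_2,q_3$ be quadratic forms in $x,y,z$ with no common zero in $\bP^2$. The quintic $xq_1^2+yq_2^2+zq_3^2=0$ is smooth. Its holomorphic forms correspond to quadratic forms. By the formula of \cite{SV}, $V$ kills the squares and sends $yz,xz,xy$ to $q_1,q_2,q_3$. So the socle is $\gen{x^2,y^2,z^2}$. The two filtrations of the socle in Lemma \ref{Lbalanced} are stable under automorphisms, and they have the same dimensions by duality. We make three choices of $(q_1,q_2,q_3)$.
\begin{itemize}
\item For $(x^2,y^2,z^2)$, the Jordan blocks of $V$ have sizes $2,2,2$. The type is $G_2^3$.
\item For $(x^2,y^2,z^2+xy)$, the $2$-rank is $1$ and the nilpotent blocks have sizes $2,2,1$. The automorphisms $x\leftrightarrow y$ and $(x,y)\mapsto(\zeta x,\zeta^{-1}y)$, with $\zeta^5=1$, preserve only one plane of the socle. So the type is $\Go\oplus G_1\oplus G_2^2$.
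\item For $(z^2+xy,y^2,x^2)$, the blocks have sizes $3,2,1$. The automorphism $(x,y,z)\mapsto(x,y+x,z+y)$ preserves only one flag of the socle. So the module is $I_1\oplus I_2\oplus I_3$, and the type is $G_2\oplus G_4$.
\end{itemize}

For $\Go\oplus G_2^3$ we use a boundary argument of the kind found in \cite{Pries,D2}. First, only one curve has type $G_2^3$. For such a curve $S$ is birational, so it gives a smooth plane quintic on which the squares are exact. The equation then has the above form, with $\gen{q_1,q_2,q_3}=\gen{x^2,y^2,z^2}$. By Lang's theorem, it is equivalent to that of the Fermat quintic $C$.

The stratum of $\Go\oplus G_2^3$ has final type $[1,1,1,1,2,3,4]$, so it has codimension $15$ in the smooth stack $\mathcal A_7$ \cite{Oort}. Every component of its preimage among curves of compact type has dimension at least $18-15=3$. Join $C$ at one point to an ordinary elliptic curve. Near this curve, the singular members of the preimage depend only on a point of $C$ and an elliptic curve. They form a family of dimension $2$, so the preimage contains smooth curves.
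\end{proof}

\begin{proof}[Proof of Theorem \ref{Tclass}]
If $m\le r+1$, then $G$ occurs for a hyperelliptic curve by \cite{EP}. The four exceptions occur by Proposition \ref{Pexist}. Conversely, suppose that $G$ occurs and $m\ge r+2$. Then $G$ is as in \eqref{Efamilies}, $S$ is birational, and $a\ge3$. Propositions \ref{Pminimal} and \ref{Plast} exclude $a\ge4$. So $G$ is one of the four exceptions.
\end{proof}

\end{document}
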